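\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fern\'andez, Ivanov, Ugarte
and Villacampa that decides when a six-dimensional supersymmetric
heterotic background solves the Einstein equation, and that excludes
flux on a compact background whose $(-)$-connection is an instanton.
The proof rests on one observation: holomorphic forms are parallel for
the $(-)$-connection in the $(0,1)$-directions. Applied to the
differentials of holomorphic coordinates it computes the Ricci tensor.
Applied to the holomorphic volume form it gives the vanishing of the
flux. We also recover the compact solutions on the nilmanifold $M_3$.
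\end{abstract}

\title[Holomorphic forms and the heterotic equations of motion]
{Holomorphic forms and the heterotic\\ equations of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction. Equations of motion and Killing spinors}

A heterotic background on a connected six-manifold $M$ consists of a
Riemannian metric $g$, a three-form flux $H$, a dilaton function
$\phi$ and a gauge connection $A$ with curvature $F^A$. The flux
deforms the Levi-Civita connection $\nabla^g$ into two metric
connections,
\[
g(\nabla^\pm_XY,Z)=g(\nabla^g_XY,Z)\pm\tfrac12H(X,Y,Z),
\]
with curvatures $R^\pm$. One also chooses a connection on $TM$. Its
curvature $R$ enters the anomaly cancellation condition
\begin{equation}\label{ac}
dH=\frac{\alpha'}4\Big(Tr(R\wedge R)-Tr(F^A\wedge F^A)\Big),
\qquad\alpha'>0.
\end{equation}
The background is supersymmetric when a non-zero spinor $\epsilon$
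solves the Killing spinor equations \cite{Str}
\begin{equation}\label{sup}
\nabla^+\epsilon=0,\qquad (d\phi-\tfrac12H)\cdot\epsilon=0,\qquad
F^A\cdot\epsilon=0.
\end{equation}
Put
\[
P_{mn}=Ric^g_{mn}-\tfrac14H_{mpq}H_{npq}+2\nabla^g_m\nabla^g_n\phi,
\qquad B_{mn}=e^{2\phi}\nabla^g_i(e^{-2\phi}H_{imn}).
\]
In this notation the equations of motion are
\begin{gather}
P_{mn}=\frac{\alpha'}4\Big[F^A_{mpab}F^A_{npab}-R_{mpab}R_{npab}\Big],
\label{ein}\\
B_{mn}=0,\qquad \nabla^+_i(e^{-2\phi}F^A_{ij})=0,\label{rest}
\end{gather}
where the last derivative is coupled to $A$. We call \eqref{ein} the
Einstein equation; in \cite{FIUV} it is named the gravitino equation
of motion.

The following result is \cite[Theorem 1.1]{FIUV}. We have added the
necessity of the instanton condition in a), found later by Ivanov
\cite{Iv}, and stated b) with the only hypothesis on $R^-$ that the
proof uses.

\begin{thrm}\label{main}
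Let $(M,J,g)$ be a conformally balanced Hermitian six-manifold with
Kaehler form $F$, and suppose that $(M,J,g,F^A,R)$ solves \eqref{sup}
and \eqref{ac}.
\begin{description}
\item[a)] The Einstein equation \eqref{ein} is equivalent to
\begin{equation}\label{quad}
\frac12\Big[R_{msab}R_{pqab}+R_{mpab}R_{qsab}+R_{mqab}R_{spab}\Big]
F^{pq}J^s_n=R_{mpab}R_{npab}.
\end{equation}
\begin{itemize}
\item For $R$ of type $(1,1)$, the identity \eqref{quad} is
equivalent to
\begin{equation}\label{quad11}
R_{mjab}R_{klab}F^{kl}=0.
\end{equation}
For the Chern connection, and also for the $(-)$-connection,
\eqref{ein} is equivalent to \eqref{quad11}.
\item The identity \eqref{quad} holds exactly when $R$ is an
{\rm SU(3)}-instanton.
\end{itemize}
\item[b)] Suppose that $M$ is compact and $F^{pq}R^-_{pqmn}=0$, as is
the case when $R^-$ is an {\rm SU(3)}-instanton. Then $H=0$, $\phi$ is
constant and $(M,J,g)$ is Calabi-Yau.
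\end{description}
\end{thrm}

The proof in \cite{FIUV} depends on two results of Ivanov and
Papadopoulos \cite{IP}. Part a) uses their formula for the Ricci
tensor of $\nabla^+$, which comes from several traces of the first
Bianchi identity with torsion. Part b) uses their vanishing theorem,
which comes from a comparison of $R^+$ with the Chern curvature and
from Gauduchon's plurigenera theorem.

Other routes to the Einstein equation are known. Formulas for the
Ricci tensor of $\nabla^+$ also underlie \cite{Iv} and the recent
treatment of geometries defined by a four-form \cite{SSV}. The
spinorial proofs \cite{GMPW,MS} expand the integrability conditions of
\eqref{sup} in the Clifford algebra. The proof in \cite{OS} starts
from the rewriting of the action in terms of the SU(3)-structure
\cite{CCDL}, and the one in \cite{Pic} compares the Riemannian and
Chern curvatures in holomorphic coordinates. Part b) is a separate
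matter in all these approaches. The shortest argument known to us
first deduces $dH=0$ (see \cite{IU}) and then integrates the
calibration formula for $*H$, as in \cite{GMW}.

The purpose of this paper is to derive both parts from a single lemma.
A holomorphic form $\eta$ satisfies $\nabla^-_W\eta=0$ for all $W$ of
type $(0,1)$, and we take one divergence of this equation. When $\eta$
is the differential of a holomorphic function, the result is a formula
for $P$ and $B$. When $\eta$ is the holomorphic volume form, the
result shows under the hypotheses of b) that $\nabla^-J=0$; since also
$\nabla^+J=0$, the metric is Kaehler. The argument needs no Bianchi
identity with torsion, no Ricci tensor of $\nabla^\pm$, no Clifford
calculus, no comparison with the Chern connection and no formula for
$*H$. As in \cite{FIUV}, we read \eqref{sup} in Strominger's Hermitian
form. Beyond that we quote only textbook facts.

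The tools themselves are not new. The divergence step is the Bochner
technique for holomorphic sections \cite{KW}. Bochner formulas with
torsion, of the kind \eqref{boch} below, appear in \cite{KS,ASU}. When
$dH=0$, Bismut \cite{Bis} showed that $\nabla^-$ defines a holomorphic
structure on $TM\otimes\mathbb C$, with the holomorphic cotangent
bundle as a subbundle. Garcia-Fernandez, Jordan and Streets \cite{GJS}
derive slope stability obstructions from this bundle, and theirs is
the closest antecedent of our proof of b). For $dH\ne0$ that
holomorphic structure does not exist. Our point is that holomorphic
forms still solve the corresponding first order equation, and that
this suffices for the theorem. We have not found this derivation in
the literature.

Theorem \ref{main} is proved in Section \ref{six}, where our
conventions are also fixed. In Section \ref{h3} we apply it to the
compact solutions of \cite[Theorem 5.1 b)]{FIUV}. The other examples
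of that paper are not revisited.

\section{Supersymmetric backgrounds in dimension six}\label{six}

\subsection{SU(3)-structures and conventions}

Indices refer to a local orthonormal frame $e_1,\dots,e_6$, and
repeated indices are summed. For a function $u$ we write $u_i$ and
$u_{ij}$ for the components of $du$ and $\nabla^gdu$. The Kaehler form
is $F=g(\cdot,J\cdot)$, so that $F_{ij}=J^i_j$. Curvatures are
\[
R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad
R_{ijab}=g(R(e_i,e_j)e_a,e_b),\qquad Ric^g_{mn}=R^g_{imni}.
\]
We denote by $R^{ab}$ the real two-form with components $R_{ijab}$. As
in \cite{Iv}, $Tr(R\wedge R)=\sum_{a,b}R^{ab}\wedge R^{ab}$, so that
the indices $a,b$ are contracted in the same way in \eqref{ac} and in
\eqref{ein}. The same conventions apply to $F^A$.

For a two-form $\beta$ let $\Lambda\beta=\frac12F_{pq}\beta_{pq}$.
Then $\beta\in\mathfrak{su}(3)$ if and only if $\beta$ has type
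$(1,1)$ and $\Lambda\beta=0$. The curvature $R$ is an SU(3)-instanton
if every $R^{ab}$ lies in $\mathfrak{su}(3)$.

By Strominger \cite{Str}, a solution of \eqref{sup} is a Hermitian
structure $(J,g)$, with $J$ integrable, such that:
\begin{enumerate}
\item[(S1)] $\nabla^+J=0$. Equivalently
$H=-dF(J\cdot,J\cdot,J\cdot)$, and so
$dH=2\sqrt{-1}\,\partial\bar\partial F$ has type $(2,2)$.
\item[(S2)] The Lee form $\delta F\circ J$ equals $2d\phi$, that is,
$\nabla^g_iF_{ij}=2\phi_iF_{ij}$.
\item[(S3)] There is a non-zero $\nabla^+$-parallel $(3,0)$-form
$\Psi$, and $e^{-2\phi}\Psi$ is holomorphic. In particular
$Hol(\nabla^+)\subset{\rm SU}(3)$, so $R^+_{ijkl}$ lies in
$\mathfrak{su}(3)$ in the indices $k,l$.
\item[(S4)] $F^A$ is an SU(3)-instanton.
\end{enumerate}

We shall use the standard identity (see \cite{Bis,IP})
\begin{equation}\label{pair}
R^-_{klij}=R^+_{ijkl}-\tfrac12dH_{ijkl}.
\end{equation}
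To check it, note that the definition of $\nabla^\pm$ gives
\[
R^\pm_{ijkl}=R^g_{ijkl}+\tfrac14(H_{iks}H_{jls}-H_{jks}H_{ils})
\pm\tfrac12(\nabla^g_iH_{jkl}-\nabla^g_jH_{ikl}).
\]
The first two terms are unchanged when the pairs $ij$ and $kl$ are
exchanged. The four derivatives that remain in
$R^+_{ijkl}-R^-_{klij}$ add up to $\frac12dH_{ijkl}$.

\subsection{Holomorphic forms and the $(-)$-connection}

For a complex-valued form $\eta$ set
\[
D^2_{X,Y}\eta=\nabla^-_X\nabla^-_Y\eta-\nabla^-_{\nabla^g_XY}\eta,
\qquad L\eta=D^2_{e_i,e_i}\eta-2\phi_i\nabla^-_i\eta .
\]
Thus $-L=(\nabla^-)^*\nabla^-$, the adjoint being taken for the
measure $e^{-2\phi}vol_g$. Since $\nabla^g$ has no torsion,
$D^2_{X,Y}-D^2_{Y,X}=R^-(X,Y)$. Let
\[
K=\tfrac12F_{pq}R^-(e_p,e_q),\qquad K_{mn}=\tfrac12F_{pq}R^-_{pqmn}.
\]
The operator $K$ acts on forms of every degree. It is zero on
functions, and $(K\xi)_m=\xi_sK_{sm}$ on one-forms.

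\begin{lemma}\label{key}
Assume {\rm (S1)} and {\rm (S2)}. Every local holomorphic $p$-form
$\eta$, $p\ge0$, satisfies $\nabla^-_W\eta=0$ for all $W$ of type
$(0,1)$, and
\[
L\eta=\sqrt{-1}\,K\eta .
\]
\end{lemma}

\begin{proof}
For any function $u$ we have
\begin{equation}\label{hess}
(\nabla^-_idu)_j=u_{ij}+\tfrac12H_{ijn}u_n=(\nabla^+_jdu)_i .
\end{equation}
If $u$ is holomorphic, then $\nabla^+_Xdu$ has type $(1,0)$ by (S1).
Hence $(\nabla^-_Wdu)(X)=(\nabla^+_Xdu)(W)=0$. Locally $\eta$ is a sum
of forms $f\,dz^{i_1}\wedge\dots\wedge dz^{i_p}$ with $f$ and the
$z^i$ holomorphic, so $\nabla^-_W\eta=0$ by the Leibniz rule.

For $W=e_i+\sqrt{-1}Je_i$ this says
$\nabla^-_i\eta=\sqrt{-1}F_{ij}\nabla^-_j\eta$. Taking the divergence,
\[
L\eta=\sqrt{-1}\,(\nabla^g_iF_{ij}-2\phi_iF_{ij})\nabla^-_j\eta
+\sqrt{-1}\,F_{ij}D^2_{e_i,e_j}\eta .
\]
The first term vanishes by (S2). The second is $\sqrt{-1}K\eta$
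because $F$ is skew-symmetric.
\end{proof}

\begin{prop}\label{ricci}
Assume {\rm (S1)--(S3)}. Then $B=0$ and
$P_{mn}=-\frac14dH_{mspq}F_{pq}J^s_n$.
\end{prop}

\begin{proof}
For any function $u$, formula \eqref{hess} gives
\[
(L\,du)_m=(\nabla^g_i-2\phi_i)\big(u_{im}+\tfrac12H_{imn}u_n\big)
+\tfrac12H_{imk}\big(u_{ik}+\tfrac12H_{ikn}u_n\big).
\]
Both contractions of $H$ with the symmetric Hessian of $u$ vanish. We
have $\nabla^g_iu_{im}=\nabla^g_mu_{ii}+Ric^g_{mn}u_n$ and
$Lu=u_{ii}-2\phi_iu_i$, and therefore
\begin{equation}\label{boch}
(L\,du)_m=(Lu)_m+\big(P_{mn}+\tfrac12B_{mn}\big)u_n .
\end{equation}

Now let $u$ be holomorphic, so that $\sqrt{-1}\,u_s=F_{ns}u_n$.
Lemma \ref{key}, applied to $u$ and to $du$, gives
\[
Lu=0,\qquad (L\,du)_m=\sqrt{-1}\,u_sK_{sm}=K_{ms}J^s_nu_n .
\]
At a given point, every real covector is the real part of such a $du$.
Comparing with \eqref{boch} we obtain
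\[
P_{mn}+\tfrac12B_{mn}=K_{ms}J^s_n .
\]
By \eqref{pair} and (S3),
\begin{equation}\label{K}
K_{ms}=-\tfrac14dH_{mspq}F_{pq}.
\end{equation}
This is a $(1,1)$-form, since $dH$ has type $(2,2)$. So $K_{ms}J^s_n$
is symmetric, and the skew-symmetric part $\frac12B$ is zero.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\emph{Part} a). Regard a real two-form $\beta$ as a skew-symmetric
matrix, and $J$ as the matrix $(F_{ij})$. Then
\begin{align*}
\tfrac14(\beta\wedge\beta)_{mspq}F_{pq}J^s_n
&=\tfrac12\big[\beta_{ms}\beta_{pq}+\beta_{mp}\beta_{qs}
+\beta_{mq}\beta_{sp}\big]F_{pq}J^s_n\\
&=\big((\Lambda\beta)\,\beta J+\beta J\beta J\big)_{mn}
=\beta_{mp}\beta_{np}+Q(\beta)_{mn},
\end{align*}
where
\[
Q(\beta)=(\Lambda\beta)\,\beta J+2\beta\beta'',\qquad
\beta''=\tfrac12(\beta+J\beta J).
\]
Here $\beta''$ is the component of $\beta$ of type $(2,0)+(0,2)$, so
$Q$ vanishes on $\mathfrak{su}(3)$. Put $Q(R)=\sum_{a,b}Q(R^{ab})$.
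This is the left side of \eqref{quad} minus its right side.

Insert \eqref{ac} in Proposition \ref{ricci}. Since $Q(F^A)=0$ by
(S4),
\[
P_{mn}=\frac{\alpha'}4\Big[F^A_{mpab}F^A_{npab}-R_{mpab}R_{npab}
-Q(R)_{mn}\Big].
\]
Hence \eqref{ein} is equivalent to $Q(R)=0$, that is, to \eqref{quad}.

An instanton has $Q(R)=0$. For the converse we take the trace,
following \cite{Iv}. We have
$\operatorname{tr}Q(\beta)=-2(\Lambda\beta)^2-2\beta''_{pq}\beta''_{pq}$,
so $Q(R)=0$ forces every $R^{ab}$ to lie in $\mathfrak{su}(3)$.

If $R$ has type $(1,1)$, then
$Q(R)_{mn}=\frac12R_{msab}R_{klab}F_{kl}J^s_n$, and \eqref{quad} is
equivalent to \eqref{quad11}. This applies to the Chern connection,
whose curvature has type $(1,1)$.

Finally let $R=R^-$. If \eqref{ein} holds, then $R^-$ is an instanton
and \eqref{quad11} follows. Conversely, contracting \eqref{quad11}
with $F_{mj}$ gives $K_{ab}K_{ab}=0$. In dimension six, contraction
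with $F$ is injective on four-forms, since it is adjoint to the
Lefschetz isomorphism $\beta\mapsto F\wedge\beta$ from two-forms to
four-forms. So \eqref{K} gives $dH=0$. By \eqref{pair} and (S3), $R^-$
is then an instanton, and \eqref{ein} holds.

\smallskip
\emph{Part} b). The hypothesis is $K=0$. By Lemma \ref{key} the
holomorphic volume form $\eta=e^{-2\phi}\Psi$ satisfies $L\eta=0$, so
\[
\int_M|\nabla^-\eta|^2e^{-2\phi}vol_g
=-\int_M\langle L\eta,\eta\rangle\, e^{-2\phi}vol_g=0 .
\]
Thus $\nabla^-$ preserves $\eta$, and with it the kernel $T^{0,1}M$ of
$\eta$. This means that $\nabla^-J=0$. Then
$\nabla^g=\frac12(\nabla^++\nabla^-)$ preserves $J$ as well, and $g$
is Kaehler. Now (S1) gives $H=0$, (S2) gives $d\phi=0$ and (S3) gives
$Hol(\nabla^g)\subset{\rm SU}(3)$. \qed

\begin{rmrk}
In \cite{FIUV} the statement in a) about the $(-)$-connection is
deduced from the assertion that $R^-$ has type $(1,1)$. That assertion
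holds only when $dH=0$. Indeed, for $Z,Z'$ of type $(1,0)$,
\eqref{pair} gives $R^-(Z,Z',X,Y)=-\frac12dH(X,Y,Z,Z')$, and $dH$ has
type $(2,2)$. This is why we treated the case separately. The
equivalence of $dH=0$ with the instanton condition on $R^-$ is known;
see \cite{MS,IU}.
\end{rmrk}

\begin{rmrk}
The holomorphicity of $e^{-2\phi}\Psi$, which we quoted in (S3), also
follows from Lemma \ref{key}. Let $Z_1,Z_2,Z_3$ be a unitary frame of
$T^{1,0}M$. At a point, write a given $(0,1)$-vector as $W=u_ie_i$
with $u$ holomorphic. By the lemma and \eqref{hess},
$2\nabla^gdu(\bar Z_a,Z_a)=H(W,Z_a,\bar Z_a)$ for each $a$. Summing
over $a$ and using $Lu=0$ gives
$\sum_aH(W,Z_a,\bar Z_a)=u_{ii}=2d\phi(W)$. Since $\Psi$ is parallel
for a connection with torsion $H$,
\[
d\Psi(W,Z_1,Z_2,Z_3)=\sum_aH(W,Z_a,\bar Z_a)\,\Psi(Z_1,Z_2,Z_3).
\]
Hence $d\Psi=2d\phi\wedge\Psi$.
\end{rmrk}

\begin{rmrk}
The proof of b) uses neither \eqref{ac} nor \eqref{pair}. Starting
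from (S1)--(S4), the whole proof works in any complex dimension,
except for the appeal to the Lefschetz isomorphism in the last
paragraph of a).
\end{rmrk}

\section{Compact solutions from the Lie algebra $\mathfrak h_3$}
\label{h3}

We now verify the solutions of \cite[Section 5]{FIUV} that use the
$(+)$-connection. They require no computation of the Levi-Civita
connection.

Let $M_3$ be the product of a circle and a compact quotient of the
five-dimensional Heisenberg group. For each $t\ne0$ it has an
invariant coframe with
\[
de^1=\dots=de^5=0,\qquad de^6=-2t\sigma,\qquad\sigma=e^{12}-e^{34}.
\]
Declare the coframe orthonormal, take $\phi$ constant, and put
\[
F=e^{12}+e^{34}+e^{56},\qquad \zeta^k=e^{2k-1}-\sqrt{-1}\,e^{2k},
\qquad\Psi=\zeta^1\wedge\zeta^2\wedge\zeta^3 .
\]
The $\zeta^k$ span the $(1,0)$-forms, and $\sigma\in\mathfrak{su}(3)$.
Hence $J$ is integrable and $d\Psi=0$. Moreover
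$dF=2t\,e^5\wedge\sigma$, so $d(F\wedge F)=0$, which is (S2). The flux
is
\[
H=-dF(J\cdot,J\cdot,J\cdot)=-2t\,e^6\wedge\sigma,\qquad
dH=4t^2\,\sigma\wedge\sigma .
\]

For $c\in\mathbb R$ let $A_c$ be the connection on $TM_3$ with
connection forms $\omega^a_b=c\,\sigma_{ab}\,e^6$. It preserves $g$,
$J$, $\Psi$ and $\sigma$. Its torsion and curvature forms are
\[
de^a+\omega^a_b\wedge e^b=de^a+c\,e^6\wedge(e_a\lrcorner\,\sigma),
\qquad \Omega^a_b=-2ct\,\sigma_{ab}\,\sigma .
\]
For $c=2t$ the torsion forms equal $e_a\lrcorner\,H$. A metric
connection is determined by its torsion, so $A_{2t}=\nabla^+$, and
(S1) and (S3) hold. Every $A_c$ is an SU(3)-instanton, non-flat for
$c\ne0$, and
\[
Tr(F^{A_c}\wedge F^{A_c})=16c^2t^2\,\sigma\wedge\sigma .
\]

\begin{thrm}[\cite{FIUV}]
Let $0<|c|<2|t|$. With $R=R^+$, $A=A_c$ and
$\alpha'=(4t^2-c^2)^{-1}$, the compact manifold $M_3$ solves
\eqref{ac}, \eqref{sup}, \eqref{ein} and \eqref{rest}. The flux is
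non-zero, the instanton is non-flat and the dilaton is constant.
\end{thrm}

\begin{proof}
We have checked (S1)--(S4). Condition \eqref{ac} reads
$4t^2=4\alpha't^2(4t^2-c^2)$, which holds. Since $R^+$ is an
instanton, Theorem \ref{main} gives \eqref{ein}, and Proposition
\ref{ricci} gives $B=0$. Finally, $F^A$ is a constant multiple of
$\sigma\otimes\sigma$. It is therefore parallel for $\nabla^+$ coupled
to $A$, which gives the second equation in \eqref{rest}.
\end{proof}

The instanton $\nabla^+_{t'}$ of \cite[Theorem 5.1]{FIUV} is $A_c$
with $c=2t'^2/t$.

\end{document}
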